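\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand\CC{{\mathbf C}}
\newcommand\ZZ{{\mathbf Z}}
\newcommand\DD{{\mathbf D}}
\newcommand\Bn{{\mathbf B^n}}
\newcommand\pBn{{\partial\Bn}}
\newcommand\spr[1]{\langle#1\rangle}
\renewcommand\Re{\operatorname{Re}}
\newcommand\td{\operatorname{td}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Sz{_{\mathrm{Sz}}}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\hc{\widehat c}
\newcommand\eps{\varepsilon}
\newcommand\FF[5]{{}_#1\!F_#2\Big(\begin{matrix}#3\\#4\end{matrix}\Big|#5\Big)}
\allowdisplaybreaks[4]

\begin{document}

\title[Closed formulas for $M$-harmonic kernels]{Closed formulas for $M$-harmonic
reproducing kernels on the ball}
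\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engli\v s and Youssfi expressed the Szeg\"o kernel of $M$-harmonic functions on the unit ball of
$\CC^n$ by hypergeometric functions, and predicted that the weighted Bergman kernels have no closed
formula. We prove this for all $n\ge2$ and all radial weights: among the $M$-harmonic kernels of
radial measures, the multiples of the Szeg\"o kernel are the only differentially algebraic ones.
The Szeg\"o kernel is also the only differentially algebraic kernel in the whole Wallach set.
In the positive direction, we extend the hypergeometric formula to a two-parameter family of
unitarily invariant norms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Let $\Bn$ be the unit ball of $\CC^n$ and $d\sigma$ the surface measure on $\pBn$.
The \emph{$M$-harmonic} functions on $\Bn$ are the solutions of $\widetilde\Delta f=0$, where
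$$ \widetilde\Delta=4(1-|z|^2)\sum_{j,k=1}^n(\delta_{jk}-z_j\overline z_k)
 \frac{\partial^2}{\partial z_j\partial\overline z_k}. $$
Let $\mu$ be a finite positive Borel measure on $[0,1]$ with $1\in\supp\mu$. The norm
\begin{equation}\label{norm}
 \|f\|^2=\int_0^1\int_\pBn|f(\sqrt t\,\zeta)|^2\,d\sigma(\zeta)\,t^{n-1}\,d\mu(t)
\end{equation}
defines a Hilbert space of $M$-harmonic functions, whose reproducing kernel we denote by $K_\mu(z,w)$.
The unit mass at $t=1$ gives the \emph{Szeg\"o kernel} $K\Sz$. The measures $\frac12(1-t)^s\,dt$,
$s>-1$, give the \emph{weighted Bergman kernels} $K_s$.

For holomorphic functions the corresponding Szeg\"o and Bergman kernels are multiples of powers of
$1-\spr{z,w}$, and for $n=1$ the $M$-harmonic ones are just as elementary. For $n\ge2$, Engli\v s and
Youssfi \cite[Corollary~4]{EY} proved that
\begin{equation}\label{szego}
\begin{aligned}
 K\Sz(z,w)&=\frac{\Gamma(n)}{2\pi^n}(1-|z|^2)^n(1-|w|^2)^n\\
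 &\quad\times\sum_{p,q,j,m\ge0}\frac{(n)_{p+j}(n)_{q+j}(n)_{p+m}(n)_{q+m}}{(n)_{p+q+j+m}}\,
 \frac{\spr{z,w}^p\spr{w,z}^q|z|^{2j}|w|^{2m}}{p!\,q!\,j!\,m!},
\end{aligned}
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. The sum is the hypergeometric function $FD_1$. They reduced it
further to finitely many Gauss functions with integer parameters \cite[Theorem~6]{EY}, with the result that
\begin{equation}\label{elem}
 K\Sz=R_1+R_2\log\frac{(1-|z|^2)(1-|w|^2)}{|1-\spr{z,w}|^2}
\end{equation}
for some rational functions $R_1,R_2$ of $z,\overline z,w,\overline w$. Blaschke and Engli\v s \cite{BE}
then described the boundary singularity of $K\Sz$. On the real hyperbolic ball, the Szeg\"o kernel
was evaluated by Stoll \cite{St} in even dimensions and by Morav\'\i k \cite{Mo} in all dimensions.

For $K_\mu$ and $K_s$, the paper \cite{EY} gives a series whose coefficients involve the reciprocals of
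certain integrals $c_{pq}(\mu)$. Its authors found the number $96\zeta(3)-115$ in the denominator of a
Taylor coefficient of $K_0$ for $n=2$, and inferred that a closed formula for $K_s$ is unlikely to exist.
To our knowledge this has not been proved for any $n\ge2$ and any $s$. The aim of this paper is to
determine exactly which of the kernels $K_\mu$ have a closed formula.

We need a precise meaning for these words. Let $f$ be a real-analytic or holomorphic function on a
connected open set. Denote by $\td f$ the transcendence degree over $\CC$ of the algebra generated by
$f$ and all its partial derivatives. One calls $f$ \emph{differentially algebraic} if $\td f<\infty$.
One calls $f$ \emph{holonomic} if its derivatives span a finite-dimensional space over the field of
rational functions \cite{Li}; such an $f$ is differentially algebraic. The hypergeometric functions of
Gauss, Appell, Lauricella and Kamp\'e de F\'eriet are holonomic, and so is $FD_1$. The differentially
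algebraic functions also include the elementary and elliptic functions and the Painlev\'e transcendents.
Their class is closed under arithmetic operations, differentiation, composition and passage to implicit
functions. It thus contains every finite expression built from all these functions, with arbitrary
complex constants and parameters.

We can now state the results.

\begin{theorem*}[Theorem~\ref{main}]
Let $n\ge2$ and let $\mu$ be as in \eqref{norm}. The following are equivalent:
\begin{itemize}
\item[(a)] $\mu((0,1))=0$, so that $K_\mu=K\Sz/\mu(\{1\})$;
\item[(b)] $K_\mu$ has the form \eqref{elem};
\item[(c)] $K_\mu$ is holonomic;
\item[(d)] $K_\mu$ is differentially algebraic;
\item[(e)] $K_\mu(\cdot,w)$ is differentially algebraic for uncountably many values of $|w|$.
\end{itemize}
\end{theorem*}

The implication (a)$\Rightarrow$(b) is the theorem of Engli\v s and Youssfi, and the new part is
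(e)$\Rightarrow$(a). No regularity of $\mu$ is assumed. In particular, their prediction holds for all
$n\ge2$ and $s>-1$.

The normalized kernels $\widehat K_s=c_{00}(s)K_s$ continue analytically in $s$ to positive definite
kernels for all $s$ in the \emph{Wallach set} $(-n-1,+\infty)$ \cite[Proposition~15]{EY}, and
$\widehat K_{-1}=K\Sz$. This continuation produces no further closed formulas.

\begin{theorem*}[Theorem~\ref{wallach}]
Let $n\ge2$ and $s>-n-1$. Each of the conditions {\rm(b)--(e)} holds for $\widehat K_s$ if and only if
$s=-1$.
\end{theorem*}

If other unitarily invariant norms are admitted, then \eqref{szego} does extend. Let $K^{\alpha,\beta}$
be the kernel obtained when the squared Hardy norm is multiplied, on the spherical harmonics of
bidegree $(p,q)$, by
\begin{equation}\label{cab}
 \frac{(n-\beta)_p(n-\alpha)_q}{(\alpha)_p(\beta)_q},\qquad 0<\alpha,\beta<n .
\end{equation}

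\begin{theorem*}[Theorem~\ref{family}]
Near the origin, $K^{\alpha,\beta}(z,w)$ is given by the hypergeometric series \eqref{five} in five
variables. For $\alpha+\beta=n$ this series reduces to \eqref{szego}.
\end{theorem*}

The proof of the first theorem has three steps. First, Cauchy integrals with a variable endpoint can
be extracted from $K_\mu$ by differentiation and restriction. Such integrals are differentially
algebraic only if their densities satisfy \emph{linear} differential equations. This rests on the
theorem of Ostrowski and Kolchin \cite{Os,Ko} on algebraic relations between primitives; a related
criterion was applied to the incomplete Gamma function by Arreche \cite{Ar}. Second, the linear
equations confine the complex zeros of all the functions $p\mapsto c_{pq}(\mu)$ to finitely many cosets
of $\ZZ$. The idea of testing a recurrence on the singularities of an interpolating function is found in
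\cite{BGKL,FGS}. Third, potential theory shows that many of these zeros must then be independent of $q$.
This contradicts a discrete wave equation which $c_{pq}(\mu)$ satisfies for every $\mu$.

Section~\ref{sec2} collects the facts about invariant kernels that we use, and Section~\ref{sec3}
treats $K^{\alpha,\beta}$. The first two steps are carried out in Section~\ref{sec4} and the third in
Section~\ref{sec5}. Section~\ref{sec6} deals with the Wallach set, and Section~\ref{sec7} with the limits
of the results. From now on $n\ge2$, and $\DD$ denotes the unit disc.

\section{Notation and preliminaries}\label{sec2}
For $0\le t\le1$ and complex $p,q$ with $\Re(p+q)>0$, or $p=q=0$, put
\begin{gather*}
 F_{pq}(t)=\FF21{p,q}{p+q+n}t,\qquad
 u_{pq}(t)=\frac{\Gamma(p+n)\Gamma(q+n)}{\Gamma(n)\Gamma(p+q+n)}F_{pq}(t),\\
 G_{pq}(t)=t^{p+q+n-1}u_{pq}(t)^2,
\end{gather*}
the last two away from the poles of the Gamma factors. These functions are symmetric in $p,q$, and
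$u_{p0}=1$. For integers $p,q\ge0$, the Taylor coefficients of $u_{pq}$ are nonnegative and their sum is
$u_{pq}(1)=1$. For $\Re p\ge0$ and $\Re q>0$, Euler's integral gives
\begin{align}
 u_{pq}(t)&=\frac{(q)_n}{\Gamma(n)}\int_0^1X^{q-1}(1-X)^{n-1}\Big(\frac{1-X}{1-tX}\Big)^p\,dX
 \label{euler1}\\
 &=\frac{(q)_n}{\Gamma(n)}(1-t)^n\int_0^1\frac{v^{p+n-1}(1-v)^{q-1}}{(1-tv)^{q+n}}\,dv\qquad(t<1).
 \label{euler2}
\end{align}

By Folland \cite{Fo}, the $M$-harmonic extensions of the spherical harmonics of bidegree $(p,q)$, with
the norm of $L^2(d\sigma)$, have the reproducing kernel
\begin{equation}\label{Kpq}
\begin{aligned}
 K^{pq}(z,w)&=\frac{u_{pq}(|z|^2)u_{pq}(|w|^2)}{2\pi^n}\sum_{l=0}^{\min(p,q)}
 \frac{(-1)^l(p+q+n-1)(p+q+n-l-2)!}{l!\,(p-l)!\,(q-l)!}\\
 &\hskip8em\times\spr{z,w}^{p-l}\spr{w,z}^{q-l}|z|^{2l}|w|^{2l};
\end{aligned}
\end{equation}
see \cite[Sections~2 and~4]{EY}. Call a family $c=(c_{pq})_{p,q\ge0}$ of positive numbers
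\emph{admissible} if $1/c_{pq}\le e^{o(p+q)}$, and put
$$ K_c(z,w)=\sum_{p,q\ge0}\frac{K^{pq}(z,w)}{c_{pq}}. $$
Since $|K^{pq}|$ is at most $(|z||w|)^{p+q}$ times a polynomial in $p+q$, the series converges locally
uniformly on $\Bn\times\Bn$. Its sum is annihilated by the elliptic operator
$\widetilde\Delta_z+\widetilde\Delta_w$, so it is real-analytic. The numerical coefficients in \eqref{Kpq}
grow at most exponentially in $p+q$. Hence the same series defines a function $\cK$, holomorphic near
$0\in\CC^4$, such that near the origin
$$ K_c(z,w)=\cK(|z|^2,\spr{z,w},\spr{w,z},|w|^2). $$
When the last variable is zero only the terms $l=0$ remain, and
\begin{equation}\label{gq}
 \cK(t,x,y,0)=\frac1{2\pi^n}\sum_{q\ge0}\frac{(n)_q}{q!}\,y^qg_q(x,t),\qquad
 g_q(x,t):=\sum_{p\ge0}\frac{(p+1)_{n-1}}{c_{pq}}\,x^pu_{pq}(t).
\end{equation}

By \cite[Proposition~1 and Theorem~8]{EY}, we have $K_\mu=K_c$ with $c_{pq}=c_{pq}(\mu)=c(p,q)$, where
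\begin{equation}\label{cpq}
 c(p,q):=\int_0^1G_{pq}(t)\,d\mu(t).
\end{equation}
We use \eqref{cpq} for complex $p,q$ as well, and set
$$ \Psi(p,q):=\int_0^1t^{p+q+n-1}F_{pq}(t)^2\,d\mu(t). $$
Thus for integers $q\ge1$,
\begin{equation}\label{cPsi}
 \Psi(p,q)=\frac{(p+n)_q^2}{(n)_q^2}\,c(p,q).
\end{equation}

\begin{proposition}\label{estimates}
Let $\mu$ have total mass one.
\begin{itemize}
\item[(i)] $|c(p,q)|\le|(q)_n|/(\Re q)_n$ for $\Re p\ge0$ and $\Re q>0$.
\item[(ii)] $\log c(p,q)=o(p+q)$ as $p+q\to\infty$, for real $p\ge0$ and integer $q\ge0$.
In particular, $(c_{pq}(\mu))$ is admissible.
\item[(iii)] $\Psi$ is holomorphic on $\Re(p+q)>0$. There is a function $\omega$ on $(0,\frac18]$ with
$\omega(\eps)\to0$ as $\eps\searrow0$ such that, for all $N>0$,
$$ |\Psi(p,q)|\le e^{N\omega(\eps)}\qquad\text{if }|p|\le\eps N,\quad|q-N|\le\tfrac34N. $$
\end{itemize}
\end{proposition}

\begin{proof}
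Part (i) follows by taking absolute values in \eqref{euler1}.

For (ii), let $0<\delta<\frac12$ and $t\ge1-\delta^2$. On the interval $1-2\delta\le X\le1-\delta$ we
have $1-tX\le(1+\delta)(1-X)$. So \eqref{euler1} gives
$$ u_{pq}(t)\ge\delta^n(1-2\delta)^q(1+\delta)^{-p}, $$
which also holds for $q=0$. Since $\mu([1-\delta^2,1])>0$ for every $\delta$, and $c(p,q)\le1$, (ii) follows.

For (iii), put $m=p+q$ and $b_j=|pq|/(j(j+\Re m))$. We have $(p+j)(q+j)=j(m+j)+pq$ and
$|(m+n)_k|\ge|(m+1)_k|$. Hence
$$ \Big|\frac{(p)_k(q)_k}{k!\,(m+n)_k}\Big|\le b_k\prod_{j=1}^{k-1}(1+b_j),\qquad k\ge1. $$
The right-hand sides telescope, so the partial sums of $F_{pq}(t)$ are bounded by $\prod_{j\ge1}(1+b_j)$
on $[0,1]$. This shows that $\Psi$ is holomorphic. In the stated range $|pq|\le2\eps N^2$ and
$\Re m\ge N/8$. Comparing $\sum\log(1+b_j)$ with an integral, we get the bound with
$$ \omega(\eps)=2\int_0^\infty\log\Big(1+\frac{2\eps}{v(v+1/8)}\Big)\,dv, $$
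which tends to zero by dominated convergence.
\end{proof}

We shall use the following consequence of the Blaschke condition several times.
\begin{itemize}
\item[(B)] A holomorphic function of polynomial growth on $\Re p>0$ is identically zero if, for some
$\gamma\in\CC$, it vanishes at $\gamma+j$ for all large integers $j$.
\end{itemize}

\section{Hypergeometric $M$-harmonic kernels}\label{sec3}
The numbers \eqref{cab} form an admissible family $c$, and $K^{\alpha,\beta}=K_c$. For $\alpha=\beta$
they are the eigenvalues of the intertwining operators of the spherical principal series of $SU(n,1)$
\cite{JW}. The proof below follows \cite[Remark~9]{EY}, with a transformation of Whipple in place of the
summation formula used there.

\begin{theorem}\label{family}
For $0<\alpha,\beta<n$ and $z,w$ near the origin,
\begin{equation}\label{five}
\begin{aligned}
 &K^{\alpha,\beta}(z,w)=\frac{\Gamma(n)}{2\pi^n}(1-|z|^2)^n(1-|w|^2)^n
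 \sum_{p,q,j,m,l\ge0}\frac{(\alpha)_p(\beta)_q(n-\alpha-\beta)_l}{(n-\beta)_{p+l}(n-\alpha)_{q+l}}\\
 &\quad\times\frac{(n)_{p+j+l}(n)_{q+j+l}(n)_{p+m+l}(n)_{q+m+l}}{(n)_{p+q+j+m+2l}}\,
 \frac{\spr{z,w}^p\spr{w,z}^q|z|^{2j+2l}|w|^{2m+2l}}{p!\,q!\,j!\,m!\,l!}.
\end{aligned}
\end{equation}
For $\alpha+\beta=n$ only the terms $l=0$ are nonzero, and this is \eqref{szego}.
\end{theorem}

\begin{proof}
By Euler's transformation,
$$ u_{pq}(t)=(1-t)^n\sum_{k\ge0}\frac{(n)_{p+k}(n)_{q+k}}{(n)_{p+q+k}}\frac{t^k}{k!}. $$
Insert this into \eqref{Kpq} and remove the factor $\frac{\Gamma(n)}{2\pi^n}(1-|z|^2)^n(1-|w|^2)^n$
from $K_c$. Put $h=p+q+n$ and $P=(n)_{p+j}(n)_{q+j}(n)_{p+m}(n)_{q+m}$. The coefficient of
$\spr{z,w}^p\spr{w,z}^q|z|^{2j}|w|^{2m}/(p!\,q!\,j!\,m!)$ is then
$$ P\sum_{l\ge0}\frac{(-1)^l(h+2l-1)(h+l-2)!\,(-j)_l(-m)_l}
 {\Gamma(n)\,l!\,(n)_{p+q+j+l}(n)_{p+q+m+l}\,c_{p+l,q+l}}. $$
This is $P(n)_{p+q}/(c_{pq}(n)_{p+q+j}(n)_{p+q+m})$ times the left-hand side of Whipple's formula
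\cite[\S4.4(2)]{Ba}
\begin{align*}
 &\FF65{a,1+\frac a2,b,b',d,e}{\frac a2,1+a-b,1+a-b',1+a-d,1+a-e}{-1}\\
 &\qquad=\frac{\Gamma(1+a-d)\Gamma(1+a-e)}{\Gamma(1+a)\Gamma(1+a-d-e)}\,
 \FF32{1+a-b-b',d,e}{1+a-b,1+a-b'}1
\end{align*}
with $a=h-1$, $b=p+\alpha$, $b'=q+\beta$, $d=-j$, $e=-m$. The coefficient therefore equals
$$ \frac{P}{c_{pq}(n)_{p+q+j+m}}\,\FF32{n-\alpha-\beta,-j,-m}{q+n-\alpha,p+n-\beta}1 . $$
Write the ${}_3F_2$ as a sum over $l$ and replace $j,m$ by $j+l,m+l$. This gives \eqref{five}.
By Stirling's formula the coefficients in \eqref{five} grow at most exponentially, so the rearrangement
is legitimate near the origin.
\end{proof}

\section{Differentially algebraic kernels}\label{sec4}
In this section $c$ is any admissible family. Since $K_c(Uz,Uw)=K_c(z,w)$ for unitary $U$, the number
$\td K_c(\cdot,w)$ depends only on $|w|$. We study the condition
\begin{equation}\label{W}
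 \td K_c(\cdot,w)<\infty\quad\text{for uncountably many values of }|w|.
\end{equation}
Restriction to an affine subspace is an algebra homomorphism, so it cannot increase transcendence
degrees. In particular, \eqref{W} holds if $K_c$ is differentially algebraic. For $q\ge1$ put
$$ \psi_q(x):=\sum_{p\ge0}\frac{(p+1)_{n-1}}{c_{pq}}\,x^{p+n-1},\qquad x\in\DD. $$

\begin{proposition}\label{linear}
Assume \eqref{W}. There is an integer $r$ such that every finite linear combination $\psi$ of the
functions $\psi_q$, $q\ge1$, satisfies a nontrivial homogeneous linear differential equation of order at
most $r$ with polynomial coefficients.
\end{proposition}

\begin{proof}
\emph{Step 1: the function $\cK(xT,x,y,0)$ of $(x,y,T)$ is differentially algebraic.}
There is a $d$ such that $\td K_c(\cdot,w)\le d$ on uncountably many spheres $|w|=R>0$. Take any $d+1$
derivatives $D_0K_c,\dots,D_dK_c$ with respect to $z,\overline z$. Let $X_k$ be the set of those $w$ for
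which the monomials of degree at most $k$ in the functions $D_iK_c(\cdot,w)$ are linearly dependent.
The Taylor coefficients of these monomials at $z=0$ form a matrix with finitely many rows. Its maximal
minors are real-analytic functions of $w\in\Bn$, and $X_k$ is their common zero set.

Each of our spheres is covered by the $X_k$. By Baire's theorem and analyticity, it lies in one of them.
So some $X_k$ contains uncountably many spheres. Its defining minors then vanish on every radius, hence
identically.

Now replace $\overline z,\overline w$ by independent variables $z^*,w^*$, and write
$a\cdot b=\sum a_jb_j$. The kernel becomes
$$ \cK(z\cdot z^*,\,z\cdot w^*,\,w\cdot z^*,\,w\cdot w^*), $$
which is holomorphic on a polydisc about the origin, say of radius $2\rho$. The minors vanish for all
$(w,w^*)$ in this polydisc. The $D_i$ were arbitrary, so for each fixed $(w,w^*)$ we have a function of
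$(z,z^*)$ with $\td\le d$. Let $e_1,e_2$ be the first two coordinate vectors. Take $w=\rho e_2$,
$w^*=\rho e_1$, and restrict to $z=(x/\rho)e_1$, $z^*=\rho Te_1+(y/\rho)e_2$. The result is
$\cK(xT,x,y,0)$.

\emph{Step 2: Cauchy integrals.}
Let $L$ be the field generated over $\CC$ by $x$, $T$ and the restrictions to $y=0$ of all derivatives of
$\cK(xT,x,y,0)$. It has a finite transcendence degree $d'$ and is stable under $\partial_x$ and
$\partial_T$. By \eqref{gq}, it contains all the functions $g_q(x,xT)$. For $q\ge1$, formula
\eqref{euler2} with $\xi=xv$ gives
$$ \frac{x^{q+n-1}}{(1-xT)^n}\,g_q(x,xT)=\frac{(q)_n}{\Gamma(n)}
 \int_0^x\frac{\psi_q(\xi)(x-\xi)^{q-1}}{(1-T\xi)^{q+n}}\,d\xi. $$
Differentiating in $x$, we see that $L$ contains the same integral with $(x-\xi)^i$ in the numerator, for
$0\le i\le q-1$. Now $(1-T\xi)^{q-1}=(1-Tx+T(x-\xi))^{q-1}$ is a combination of these powers with
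coefficients in $\CC[x,T]$. Therefore
$$ \int_0^x\frac{\psi_q(\xi)\,d\xi}{(1-T\xi)^{n+1}}\in L\qquad\text{for all }q\ge1. $$
Take linear combinations, put $\tau=1/T$ and differentiate in $\tau$. We obtain
$$ I_m:=\int_0^x\frac{\psi(\xi)\,d\xi}{(\xi-\tau)^{m+1}}\in L\qquad\text{for all }m\ge n. $$
With $r:=n+d'$, the functions $I_n,\dots,I_r$ are thus algebraically dependent.

\emph{Step 3: the Ostrowski--Kolchin argument.}
Let $\cM$ be the field of meromorphic functions of $x\in\DD$. The derivation $\partial=\partial_x$ of the
rational function field $\cM(\tau)$ has $\CC(\tau)$ as its field of constants. Extend $\partial$ to the
polynomial ring $\cM(\tau)[Y_n,\dots,Y_r]$ by
$$ \partial Y_m=f_m:=\frac{\psi(x)}{(x-\tau)^{m+1}}. $$
The polynomials that vanish at $(I_n,\dots,I_r)$ form a nonzero proper ideal, stable under $\partial$.
Choose in it a nonzero $\Pi$ whose leading monomial, in the graded lexicographic order, is least, and
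normalize its leading coefficient to be~$1$. Then $\partial\Pi$ contains only smaller monomials, so
$\partial\Pi=0$.

Let $e\ge1$ be the degree of $\Pi$ and $\Pi_e$ its top homogeneous part. The terms of degree $e$ in
$\partial\Pi=0$ show that $\Pi_e$ has coefficients in $\CC(\tau)$. Next, take a monomial of degree $e-1$
that occurs in some $\partial\Pi_e/\partial Y_m$, and compute its coefficient in $\partial\Pi=0$. After
clearing denominators we get
$$ \sum_{m=n}^rb_m(\tau)\frac{\psi(x)}{(x-\tau)^{m+1}}=\partial_xE(x,\tau), $$
with $E\in\cM(\tau)$ and polynomials $b_m\in\CC[\tau]$ that are not all zero. This is an identity between
rational functions of $\tau$, so we may substitute for $\tau$ any point of $\DD$, with finitely many
exceptions. The derivative of a meromorphic function has no residues. Taking the residue at $x=\tau$
therefore gives
$$ \sum_{m=n}^r\frac{b_m(\tau)}{m!}\,\psi^{(m)}(\tau)=0 , $$
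which is the required equation.
\end{proof}

\begin{corollary}\label{poles}
Assume \eqref{W}. Suppose that for each integer $q\ge1$ there is a holomorphic function $c(\cdot,q)$ of
polynomial growth on $\Re p>0$ with $c(p,q)=c_{pq}$ for all integers $p\ge1$. Then the functions
$$ a_q(p):=\frac{(p+1)_{n-1}}{c(p,q)},\qquad q\ge1, $$
extend meromorphically to $\CC$. Their poles have order at most $r$ and lie in $\Lambda+\ZZ$, where
$\Lambda$ is a finite set independent of $q$.
\end{corollary}

\begin{proof}
Let $a$ be a finite linear combination of the $a_q$, and $\psi$ the same combination of the $\psi_q$.
Comparing coefficients in the differential equation for $\psi$, we get
\begin{equation}\label{rec}
 \sum_{i=0}^eA_i(p)\,a(p+i)=0
\end{equation}
for all large integers $p$. Here the $A_i$ are polynomials of degree at most $r$, and $A_0\ne0$.
Let $C(p)$ be the product of the $c(p+i,q)$ over $0\le i\le e$ and the finitely many $q$ involved.
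Multiply \eqref{rec} by $C(p)$ and apply (B). It follows that \eqref{rec} holds on $\Re p>0$. Solving it
for $a(p)$ continues $a$ meromorphically to $\CC$.

Fix a coset $\gamma+\ZZ$. By (B), it contains points $p_0$ of arbitrarily large real part with
$C(p_0)\ne0$, so that $a$ is regular at $p_0,\dots,p_0+e$. Move to the left from there, using
\eqref{rec}. The order of a pole of $a$ in $\gamma+\ZZ$ is then seen to be at most the number of zeros
of $A_0$ in $\gamma+\ZZ$, counted with multiplicity. So the poles of $a$ have order at most $r$ and meet
at most $r$ cosets.

If the poles of all the $a_q$ together met $r+1$ cosets, then a generic linear combination of finitely
many $a_q$ would have poles in all these cosets. We have just excluded this.
\end{proof}

\section{Zeros of $c_{pq}(\mu)$}\label{sec5}
We return to $K_\mu$, and normalize $\mu$ to have total mass one. Suppose that \eqref{W} holds.
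By Proposition~\ref{estimates}(i), Corollary~\ref{poles} applies. By \eqref{cPsi}, the product
$a_q\Psi(\cdot,q)$ is a polynomial whose zeros are integers and are at most double. After adding $0$ to
$\Lambda$ and $2$ to $r$, we obtain the following property.
\begin{itemize}
\item[(Z)] For every integer $q\ge1$, the zeros of $\Psi(\cdot,q)$ in $\Re p>-q$ lie in
$\Sigma:=\Lambda+\ZZ$ and have multiplicity at most $r$.
\end{itemize}
We show first that there are many zeros, and that the nonzero values of $\Psi(\cdot,q)$ on $\Sigma$ are
not very small.

\begin{proposition}\label{gap}
Assume {\rm(Z)}, and let $q$ run through the positive integers.
\begin{itemize}
\item[(i)] For $0<\eps<\frac18$, the function $\Psi(\cdot,q)$ has $(2\eps+o(1))q$ zeros in
$|p|\le\eps q$, counted with multiplicity, as $q\to\infty$.
\item[(ii)] For every $\eta>0$ there are $\eps>0$ and $q_0$ with the following property. If $q\ge q_0$,
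$p\in\Sigma$ and $|p|\le\eps q$, then either $\Psi(p,q)=0$ or $|\Psi(p,q)|\ge e^{-\eta q}$.
\end{itemize}
\end{proposition}

\begin{proof}
On the disc $D=\{|\xi|<\frac18\}$ consider the subharmonic functions
$$ U_q(\xi)=\frac1q\log|\Psi(q\xi,q)|,\qquad h(\xi)=2\int_0^1\log\Big|1+\frac\xi v\Big|\,dv. $$
The Riesz measure of $h$ is twice the Lebesgue measure on $(-\frac18,0]$, and $h(0)=0$. The Riesz
measure $m_q$ of $U_q$ has mass $1/q$ at $\lambda/q$ for each zero $\lambda$ of $\Psi(\cdot,q)$, counted
with multiplicity. We claim that $U_q\to h$ in $L^1_{\rm loc}(D)$.

By Proposition~\ref{estimates}, the $U_q$ are uniformly bounded above and $U_q(0)\to0$. By
\cite[Theorem~4.1.9]{Ho}, every subsequence has a further subsequence that converges in $L^1_{\rm loc}$
to a subharmonic function $U$, and along it $\limsup U_q\le U$ pointwise. On the half-disc
$D_+=D\cap\{\Re\xi>0\}$, formula \eqref{cPsi} reads
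$$ U_q(\xi)=\frac1q\log|c(q\xi,q)|+\frac2q\sum_{i=0}^{q-1}\log\Big|1+\frac{q\xi}{n+i}\Big|. $$
The second term tends to $h$ locally uniformly. By Proposition~\ref{estimates}(i) and~(ii), the first
term is nonpositive and tends to zero at real points. So on $D_+$ the subharmonic function $U-h$ is
nonpositive and vanishes at real points. By the maximum principle, $U=h$ on $D_+$.

The imaginary parts of the points of $\Sigma$ are bounded. Hence $U$, like $h$, is harmonic on the upper
and on the lower half of $D$, and so $U=h$ on both. This proves the claim. It follows that $m_q$
converges weakly to the Riesz measure of $h$, which gives~(i).

If (ii) fails, there are points $\xi_q\to0$, along a subsequence of the $q$, with $q\xi_q\in\Sigma$ and
$-\infty<U_q(\xi_q)<-\eta$. On $D'=\{|\xi|<\frac1{16}\}$ write
$$ U_q=V_q+H_q,\qquad V_q(\xi)=\int_{D'}\log|\xi-\zeta|\,dm_q(\zeta), $$
with $H_q$ harmonic, and write $h=V+H$ in the same way. Then $V_q\to V$ as distributions. Hence
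$H_q\to H$ as distributions, and therefore locally uniformly.

The set $\Sigma$ is uniformly separated, and it has a bounded number of points in each annulus
$k\le|p-q\xi_q|<k+1$. The point $q\xi_q$ is not a zero, and the multiplicities are bounded. So for small
$\theta>0$,
$$ \int_{|\zeta-\xi_q|<\theta}\big|\log|\xi_q-\zeta|\big|\,dm_q(\zeta)
 \le\frac Cq\Big(\log q+\sum_{1\le k\le\theta q}\log\frac qk\Big)\le C\theta\log\frac e\theta+o(1). $$
For the continuous kernel $\max(\log|\xi_q-\zeta|,\log\theta)$ we can pass to the weak limit. Letting
$\theta\searrow0$ afterwards, we get $V_q(\xi_q)\to V(0)$. Thus $U_q(\xi_q)\to h(0)=0$, a contradiction.
\end{proof}

The next argument resembles the extrapolation step in transcendental number theory, with
Proposition~\ref{gap}(ii) in the role of Liouville's inequality. Put
$$ \Sigma_\infty:=\{p\in\Sigma:\ \Psi(p,q)=0\text{ for all large integers }q\}. $$

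\begin{proposition}\label{persist}
Assume {\rm(Z)}. There are $\gamma\in\CC$ and an integer $k\ge1$ such that $\gamma+j$ and $\gamma+j+k$
both belong to $\Sigma_\infty$ for infinitely many $j\in\ZZ$.
\end{proposition}

\begin{proof}
Let $\ell$ be the cardinality of $\Lambda$, and put $\delta=1/(12r\ell)$ and $\eta=\delta/100$. Choose
$\eps<\frac18$ so small that Proposition~\ref{gap}(ii) holds and $\omega(\eps)\le\eta$. Let $N$ be a
large integer. The set $\Sigma_N=\{p\in\Sigma:|p|\le\eps N\}$ has at most $3\ell\eps N$ points.

Apply Proposition~\ref{gap}(i) with $\eps/2$. For every integer $q\in(N,2N]$, the function
$\Psi(\cdot,q)$ has at least $\eps N/(2r)$ distinct zeros in $\Sigma_N$. This gives at least
$\eps N^2/(2r)$ pairs $(p,q)$ with $\Psi(p,q)=0$. Call $p\in\Sigma_N$ \emph{rich} if it occurs in at least
$\delta N$ of these pairs. The other points account for at most $3\ell\eps\delta N^2=\eps N^2/(4r)$ pairs.
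So there are at least $\eps N/(4r)$ rich points.

We claim that every rich point $p$ lies in $\Sigma_\infty$. Otherwise let $Q>2N$ be the least integer
with $\Psi(p,Q)\ne0$. Then $\Psi(p,\cdot)$ has at least $\delta Q/3$ zeros in $[Q/3,Q]$. Indeed, if
$Q\le3N$ this interval contains $(N,2N]$, while if $Q>3N$ all integers in $(2Q/3,Q)$ are zeros. Moreover,
$$ |\Psi(p,Q)|\ge e^{-\eta Q},\qquad|\Psi(p,q)|\le e^{\eta Q}\quad\text{for }|q-Q|\le\tfrac34Q, $$
by Propositions \ref{gap}(ii) and~\ref{estimates}(iii). Jensen's formula on this disc yields
$$ \frac{\delta Q}3\log\frac98\le2\eta Q=\frac{\delta Q}{50}. $$
This is false, since $\log\frac98>\frac19$.

Thus $\Sigma_\infty$ has at least $\eps N/(4r)$ points in $|p|\le\eps N$ for all large $N$. It therefore
has positive upper density in one of the cosets $\gamma+\ZZ$, and some gap $k$ occurs there infinitely often.
\end{proof}

The last ingredient is a discrete wave equation. Define the difference operator
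$$ (Jf)(p):=p^2\big(f(p+1)-f(p)\big)+(p+n-1)^2\big(f(p-1)-f(p)\big), $$
and write $J_p$ or $J_q$ to indicate the variable on which it acts.

\begin{proposition}\label{wave}
For $\Re(p+q)>1$, away from the poles, $J_pG_{pq}(t)=J_qG_{pq}(t)$. Consequently
$J_pc(p,q)=J_qc(p,q)$ for every measure $\mu$.
\end{proposition}

\begin{proof}
Put
$$ A=ptu_{p+1,q},\quad B=(p+n-1)u_{p-1,q},\quad C=qtu_{p,q+1},\quad D=(q+n-1)u_{p,q-1}. $$
We have the contiguous relations
$$ A-C=(p-q)tu_{pq},\qquad B+C=A+D=(p+q+n-1)u_{pq}. $$
On Taylor coefficients they amount to the identities
\begin{align*}
 (p+n)(p+k)-(q+n)(q+k)&=(p-q)(p+q+n+k),\\
 (p-1)(p+q+n+k-1)+(q+n)k&=(p+q+n-1)(p+k-1),
\end{align*}
together with the symmetry in $p,q$. It follows that $B-D=A-C$, and
$$ A^2+B^2-C^2-D^2=(A-C)(A+B+C+D)=2(p-q)(p+q+n-1)\,tu_{pq}^2. $$
Now multiply by $t^{p+q+n-2}$ and use
$$ 2(p-q)(p+q+n-1)=p^2+(p+n-1)^2-q^2-(q+n-1)^2. $$
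This gives the equation for $G_{pq}$, and integration gives the equation for $c(p,q)$.
\end{proof}

\begin{theorem}\label{main}
For $n\ge2$ and $\mu$ as in \eqref{norm}, the conditions {\rm(a)--(e)} of the Introduction are equivalent.
\end{theorem}

\begin{proof}
A mass at $t=0$ does not contribute to \eqref{norm}, so (a)$\Rightarrow$(b) is \eqref{elem}. All
derivatives of a function of the form \eqref{elem} have the same form, so (b)$\Rightarrow$(c). We have
already noted that (c)$\Rightarrow$(d)$\Rightarrow$(e).

Assume (e), and suppose that $\supp\mu$ contains a point $t_0\in(0,1)$. Then (Z) holds. Take $\gamma$ and
$k$ from Proposition~\ref{persist}.

The number $\gamma$ is not real. Indeed, for real $p\in\Sigma_\infty$ the integrand of $\Psi(p,q)$ is
nonnegative, so $F_{pq}(t_0)=0$ for all large integers $q$. But $F_{pq}(t_0)\to(1-t_0)^{-p}\ne0$ as
$q\to\infty$, by dominated convergence in the hypergeometric series.

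Consider sequences defined for large integers $q$, modulo those that are eventually zero. The operator
$J$ acts on this vector space. Put $p_i=\gamma+i$, and let $C_i$ be the class of $q\mapsto c(p_i,q)$.
By Proposition~\ref{wave},
\begin{equation}\label{three}
 JC_i=p_i^2(C_{i+1}-C_i)+(p_i+n-1)^2(C_{i-1}-C_i),\qquad i\in\ZZ.
\end{equation}
The coefficients of $C_{i\pm1}$ are nonzero, because $\gamma$ is not real. We know that
$C_j=C_{j+k}=0$ for infinitely many $j$. Fix one such $j$, and let $V$ be the span of
$C_j,\dots,C_{j+k}$. By \eqref{three}, the space $V$ is stable under $J$. By \eqref{three} again and
induction in both directions, it contains every $C_i$.

Moreover $V\ne0$. Otherwise, whenever $\Re p_i>0$, the function $c(p_i,\cdot)$ would vanish at all large
integers. It is bounded on $\Re q>0$ by Proposition~\ref{estimates}(i) and symmetry, so it would vanish
identically by (B). Then $c(p_i,1)=0$ for all large $i$, and (B) would give $c(\cdot,1)\equiv0$, which
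is false.

Since $0<\dim V<\infty$, there are a linear functional $\varphi\ne0$ on $V$ and $\lambda\in\CC$ with
$\varphi\circ J=\lambda\varphi$. The numbers $f_i=\varphi(C_i)$ are not all zero, and
$$ \lambda f_i=p_i^2(f_{i+1}-f_i)+(p_i+n-1)^2(f_{i-1}-f_i). $$
Hence no two consecutive $f_i$ vanish. As $|i|\to\infty$, the recurrence takes the form
$$ f_{i+1}=(2+o(1))f_i-(1+o(1))f_{i-1}. $$
So if $f_j=0$ and $|j|$ is large, then $f_{j+k}=(k+o(1))f_{j+1}\ne0$. But $f_j=f_{j+k}=0$ for infinitely
many $j$. This contradiction proves (a).
\end{proof}

\section{The Wallach set}\label{sec6}
Write $c_{pq}(s)$ for $c_{pq}(\mu)$ when $d\mu=\frac12(1-t)^s\,dt$, and put
$\hc_{pq}(s)=c_{pq}(s)/c_{00}(s)$. By \cite[Section~6.3]{EY}, these ratios continue analytically to
$s>-n-1$, with $\hc_{00}=1$ and
$$ \hc_{pq}(s)=\frac1{\Gamma(n)}\int_0^1G_{pq}^{(n)}(t)(1-t)^{s+n}\,dt,\qquad(p,q)\ne(0,0). $$
The integral is positive and decreases with $s$. Taylor's formula gives
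\begin{equation}\label{integer}
 \hc_{pq}(-1-k)=\frac{\Gamma(n-k)}{\Gamma(n)}\,G_{pq}^{(k)}(1),\qquad k=0,\dots,n-1,
\end{equation}
and this also holds for $p=q=0$. In particular $\hc_{pq}(s)\ge\hc_{pq}(-1)=1$ for $s\le-1$. So $\hc(s)$ is
admissible for all $s>-n-1$, and $\widehat K_s=K_{\hc(s)}$.

\begin{proposition}\label{first}
Let $\nu=n+s+1>0$ and $y_p=\hc_{p1}(s)/\hc_{p0}(s)$. Then $\hc_{p0}(s)=(n)_p/(\nu)_p$, and for $p\ge1$
\begin{equation}\label{yrec}
 y_{p+1}=\kappa(p)y_p+\rho(p),\qquad\kappa(p):=\frac{p^2-\nu^2}{p^2},\quad
 \rho(p):=\frac{n^2(p+\nu)}{p^2(p+n)}.
\end{equation}
\end{proposition}

\begin{proof}
By analyticity we may assume that $s>-1$. The value of $\hc_{p0}$ is a Beta integral. Put $u=u_{p1}$.
By \eqref{euler2},
$$ u(t)=n(1-t)^nt^{-p-n}\int_0^t\frac{\xi^{p+n-1}\,d\xi}{(1-\xi)^{n+1}},\qquad\text{so}\quad
 t(1-t)u'=n-(p+n-pt)u. $$
The relation for $A+D$ in the proof of Proposition~\ref{wave} gives $ptu_{p+1,1}=(p+n)u-n$. From these
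two identities we obtain
\begin{align*}
 &p^2G_{p+1,1}-(p+n)(p-\nu)G_{p1}-n^2G_{p0}\\
 &\qquad=(p+n)t^{p+n-1}\big[(p+n)u^2-2nu-(p-\nu)tu^2\big]\\
 &\qquad=-(p+n)(1-t)^{-s}\frac d{dt}\big[(1-t)^{s+1}G_{p1}\big].
\end{align*}
Integration against $(1-t)^s\,dt$ yields $p^2\hc_{p+1,1}=(p+n)(p-\nu)\hc_{p1}+n^2\hc_{p0}$. Dividing by
$p^2\hc_{p+1,0}$, we get \eqref{yrec}.
\end{proof}

\begin{theorem}\label{wallach}
Let $n\ge2$ and $s>-n-1$. Each of the conditions {\rm(b)--(e)} holds for $\widehat K_s$ if and only if
$s=-1$.
\end{theorem}

\begin{proof}
For $s\ge-1$ this follows from Theorem~\ref{main}. Each of the conditions implies \eqref{W}, so it remains
to derive a contradiction from \eqref{W} when $0<\nu<n$.

\emph{Case 1: $\nu$ is not an integer.}
Apply Proposition~\ref{linear} to $\psi_1$. Since $\hc_{p+1,0}/\hc_{p0}$ is a rational function of $p$,
we get $\sum_iA_i(p)/y_{p+i}=0$ for large $p$, with finitely many rational functions $A_i$ that are not
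all zero. Iterating \eqref{yrec} gives $y_{p+i}=\kappa_i(p)(y_p+\rho_i(p))$, where
$$ \kappa_i(p)=\prod_{j=0}^{i-1}\kappa(p+j),\qquad
 \rho_i(p)=\sum_{j=0}^{i-1}\frac{\rho(p+j)}{\kappa_{j+1}(p)}. $$
The $\rho_i$ are distinct, because $p^2\rho_i(p)\to in^2$ as $p\to\infty$. Hence the rational function
$\sum_iA_i/(\kappa_i(Y+\rho_i))$ of $Y$ is nonzero. Its numerator is a nonzero polynomial in $\CC(p)[Y]$
that vanishes at $Y=y_p$ for all large $p$.

Let $\Pi(p,Y)=Y^d-dR(p)Y^{d-1}+\cdots$ be the monic polynomial of least degree with this property; then
$d\ge1$. The polynomial $\kappa(p)^{-d}\Pi(p+1,\kappa(p)Y+\rho(p))$ has the same property, so it equals
$\Pi$. Comparing the coefficients of $Y^{d-1}$, we find that the rational function $R$ satisfies
$$ R(p+1)=\kappa(p)R(p)+\rho(p). $$
Now $\kappa$ has a double pole at $0$ and is finite and nonzero at all other integers. The function
$\rho$ has a simple pole at $-n$, a double pole at $0$, and no other poles. Start from a large negative
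integer, where $R$ is regular, and move to the right. We find that $R$ is regular at $-n$, has simple
poles at $1-n,\dots,0$, and has a triple pole at every positive integer. This is impossible for a
rational function.

\emph{Case 2: $\nu=n-k$ with an integer $k$, $1\le k\le n-1$.}
Gauss's summation formula gives $u_{pq}^{(i)}(1)=(p)_i(q)_i\Gamma(n-i)/\Gamma(n)$ for $i<n$. By
\eqref{integer} and the Leibniz rule, $\hc_{pq}$ is a polynomial $c(p,q)$ of degree at most $k$ in each
variable. The monomial $p^kq^k$ arises only from the terms in which all $k$ derivatives fall on
$u_{pq}^2$, and its coefficient is positive. So $q^{-k}c(\cdot,q)$ tends to a polynomial of degree $k$,
and the zeros of $c(\cdot,q)$ stay bounded as $q\to\infty$.

By Corollary~\ref{poles}, for integer $q\ge1$ these zeros lie in a fixed finite union of cosets of $\ZZ$.
Hence for infinitely many $q$ the polynomial $c(\cdot,q)$ is a multiple of one and the same monic
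polynomial $\phi$. It follows that $c(p,q)=\phi(p)\chi(q)$ identically, where $\chi(q)$ is the
coefficient of $p^k$. Then $y_p$ is a constant $y$, and \eqref{yrec} becomes
$\nu^2y=n^2(p+\nu)/(p+n)$ for all $p\ge1$. This forces $\nu=n$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec7}
\subsection{The hypotheses}
Theorems \ref{main} and~\ref{wallach} fail for $n=1$, where all the $K_s$ are elementary. In that case
the spaces of bidegree $(p,q)$ with $pq\ne0$ are absent, and so is the vector $e_2$ in the proof of
Proposition~\ref{linear}. Theorem~\ref{family} shows that the norms \eqref{norm} cannot be replaced in
Theorem~\ref{main} by arbitrary invariant norms. The model kernels $F_s$ of \cite[Theorem~12]{EY} show the same.

\subsection{What is not covered}
Our notion of a closed formula allows constants such as $\zeta(3)$ or $\Gamma(s)$. It does not allow the
Gamma or zeta function of a \emph{variable} argument, nor arbitrary infinite series or definite integrals
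with parameters.

Some exceptional values of $|w|$ are unavoidable in condition (e), because $K_\mu(\cdot,0)$ is constant.
When $\mu((0,1))>0$, Theorem~\ref{main} shows that there are at most countably many. We do not know
whether $0$ is the only one, or whether the restriction $K_s(z,z)$ to the diagonal can be differentially
algebraic.

\end{document}
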